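\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\nodecut}{\textsc{OddMultiwayNodeCut}\xspace}
\newcommand{\edgecut}{\textsc{OddMultiwayEdgeCut}\xspace}
\newcommand{\Reach}{\mathcal{R}}
\newcommand{\Grev}{G^{\mathrm{rev}}}
\newcommand{\OddCut}{\mathtt{OddCut}}

\title{Odd Multiway Cut in Directed Acyclic Graphs\\ without Shadow Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd multiway node (edge) cut problem asks for the fewest non-terminal nodes
(edges) that meet all odd-length paths between given terminals. Chandrasekaran,
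Mnich and Mozaffari solved it in directed acyclic graphs in time
$2^{O(k^2)}n^{O(1)}$, where $k$ is the optimum, by combining shadow removal with
an algorithm for odd cycle transversal. We give a short proof of their theorem
whose only outside tool is the augmenting path algorithm for maximum flow. The
proof also improves the running time to $O(4.5^k(k+1)(n+m))$ on graphs with $n$
nodes and $m$ edges. This answers their question whether the dependence can be
made single-exponential in $k$ and linear in the input size.
\end{abstract}

\section{Introduction}

A minimum set of nodes or edges meeting every path from $s$ to $t$ can be read
off a maximum flow. The problem becomes NP-hard, even in directed acyclic graphs
(DAGs), when only the \emph{odd} paths, those with an odd number of edges, have
to be met~\cite{CMM}. This paper concerns the version with any number of
terminals. In \nodecut we are given a graph and a set $T$ of terminals, and we
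seek a smallest set of non-terminal nodes that meets every odd path with both
ends in $T$. In \edgecut we seek a smallest such set of edges. Chandrasekaran,
Mnich and Mozaffari~\cite{CMM} proved that in DAGs both problems are
fixed-parameter tractable in the size of the solution.

\subsection{Our contributions}

We reprove that theorem by a branching algorithm with two rules. The new
observation is the first rule. In a DAG with an odd path between terminals, one
can point to three nodes $a,b,v$ such that every solution destroys \emph{all}
paths from $T$ to $a$, or all paths from $T$ to $b$, or all paths from $v$ to
$T$. These three requirements do not mention parity. The second rule, a standard
branching on a minimum cut, satisfies the chosen requirement. We then return to
the first rule with a smaller budget.

\subsection{Related work}

The closest work is~\cite{CMM}, which extends the conference paper~\cite{CM} and
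contains the only earlier proof that we know of. It rests on shadow removal, a
technique of Marx and Razgon~\cite{MR} that Chitnis et al.~\cite{CHM,CCHM}
developed for digraphs. Chu et al.~\cite{Chu} recently lowered the overhead of
shadow removal to $k^{O(k)}$. Their procedure can presumably be substituted
into~\cite{CMM}, but this would leave the other steps of that proof in place. In
undirected graphs, fixed-parameter tractability is due to Lokshtanov and
Ramanujan~\cite{LR}.

Our second rule is not new, although we prove it in full. Pushing a solution
towards the terminals is the idea behind the important separators of
Marx~\cite{Marx}. Branching so that either the budget falls or the minimum cut
grows is due to Chen, Liu and Lu~\cite{CLL}, and was used in digraphs by Chen et
al.~\cite{DFVS}; see also~\cite[Chapter~8]{Book}. We maintain a growing set of
nodes to be cut off, together with a closest minimum cut, as Kratsch and
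Wahlstr\"om~\cite{KW} do for \textsc{Digraph Pair Cut}. Closest cuts and a
potential function also appear, alongside shadow removal, in the algorithm of
Kratsch et al.~\cite{KPPW} for multicut in DAGs.

\subsection{Results}

The main theorem of~\cite{CMM} is the following statement with running time
$2^{O(k^2)}n^{O(1)}$.

\begin{theorem}\label{thm:main}
In a DAG with $n$ nodes and $m$ edges, an optimal solution to \nodecut or
\edgecut can be found deterministically in time $O(4.5^k(k+1)(n+m))$, where $k$
is the size of an optimal solution.
\end{theorem}

\noindent\textbf{Remark 1.}
The proof in~\cite{CMM} chooses a solution with an extremal shadow, and covers
that shadow by two rounds of derandomized sampling of important separators. It
then removes the covering set by a parity-preserving torso operation, and calls
a fixed-parameter algorithm for \textsc{Odd Cycle Transversal}. We need none of
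these steps; see Table~\ref{tab}.

\medskip
\noindent\textbf{Remark 2.}
The authors of~\cite{CMM} consider building parity into the definition of an
important separator, and note the difficulty of using acyclicity in that
approach. Our separators are ordinary ones. Parity and acyclicity serve only to
decide which node to separate next, and in which direction.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Proof} & \textbf{Results used as black boxes} & \textbf{Running time}\\
\midrule
\cite{CMM} & sampling of important separators~\cite{CCHM},
           & $2^{O(k^2)}n^{O(1)}$\\
           & \textsc{Odd Cycle Transversal}~\cite{LNRRS} & \\
\midrule
Theorem~\ref{thm:main} & augmenting paths~\cite{FF} & $O(4.5^k(k+1)(n+m))$\\
\bottomrule
\end{tabular}
\caption{The two proofs compared.}\label{tab}
\end{table}

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls standard facts about cuts.
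Section~\ref{sec:fpt} proves Theorem~\ref{thm:main}, and Section~\ref{sec:disc}
lists some questions. Appendix~\ref{app} gives the routine reduction from edges
to nodes.

\subsection{Preliminaries}\label{sec:prelim}

As in~\cite{CMM}, the digraph $G$ comes with a set $V^\infty$ of
\emph{protected} nodes, which may not be deleted, and a set
$T\subseteq V^\infty$ of terminals. These two sets never change. Paths are
directed and may have length zero. In a DAG every walk is a path, so paths can
be concatenated freely. A \emph{$T$-path} starts and ends in $T$. An \emph{odd
multiway cut} is a set of unprotected nodes meeting every odd $T$-path. The
graph $\Grev$ obtained by reversing all edges has the same odd multiway cuts
as~$G$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\nodecut \textsc{in DAGs}\hfill Parameter: $k$\\[2pt]
\emph{Input:} A DAG $G$, sets $T\subseteq V^\infty\subseteq V(G)$, and an
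integer $k\ge0$.\\
\emph{Task:} Find an odd multiway cut with at most $k$ nodes, or report that
there is none.
\end{minipage}}
\end{center}

An \emph{$X\to Y$ separator} is a set of unprotected nodes meeting every path
from $X$ to $Y$. It may contain nodes of $X$ or $Y$. Let $\lambda_G(X)$ be the
minimum size of a $T\to X$ separator, or $\infty$ if there is none. Thus
$\lambda_G(X)=0$ exactly when $G$ has no $T\to X$ path. We write $x$ for $\{x\}$
when convenient.

For a set $M$ of unprotected nodes, $\Reach(M)$ denotes the set of nodes
reachable from $T$ in $G\setminus M$. For $A\subseteq V(G)$, let $N(A)$ be the
set of nodes outside $A$ that have an in-neighbor in $A$. Then
$N(\Reach(M))\subseteq M$, and a path that starts in $A$ and avoids $N(A)$ stays
in $A$. For all $A,B\subseteq V(G)$,
\begin{align}
N(A\cap B)\cup N(A\cup B)&\subseteq N(A)\cup N(B),\label{eq:incl}\\
|N(A\cap B)|+|N(A\cup B)|&\le |N(A)|+|N(B)|.\label{eq:submod}
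\end{align}
Here \eqref{eq:incl} is immediate from the definition. It implies
\eqref{eq:submod}, because a node counted twice on the left lies outside
$A\cup B$ and has an in-neighbor in $A\cap B$, and so is counted twice on the
right.

We use maximum flows in the following familiar form.

\begin{proposition}[Closest minimum separator]\label{prop:flow}
Given $X\subseteq V(G)$ and $k\ge0$, in time $O((k+1)(n+m))$ one can either
conclude that $\lambda_G(X)>k$, or find a minimum $T\to X$ separator $C$ such
that $\Reach(C)\subseteq\Reach(C')$ for every minimum $T\to X$ separator~$C'$.
\end{proposition}

\begin{proof}
Replace each node $z$ by an arc $z^-z^+$ of capacity $1$, or $\infty$ if $z$ is
protected. Replace each edge $yz$ by an arc $y^+z^-$ of capacity $\infty$. Take
sources $t^-$ for $t\in T$ and sinks $x^+$ for $x\in X$. The minimum cut
capacity is $\lambda_G(X)$, so at most $k+1$ augmentations either show that
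$\lambda_G(X)>k$ or give a maximum flow. In the second case, the set $S$
reachable from the sources in the residual network is the source side of a
minimum cut, and it lies inside the source side of every minimum cut~\cite{FF}.
Let $C$ consist of the nodes whose arcs leave $S$. Given $C'$, the set $S'$
reachable from the sources without using the arcs of $C'$ is also the source
side of a minimum cut. So $z\in\Reach(C)$ implies $z^+\in S\subseteq S'$, which
implies $z\in\Reach(C')$.
\end{proof}

\section{Fixed-parameter tractability of
\texorpdfstring{\nodecut}{OddMultiwayNodeCut} in DAGs}\label{sec:fpt}

We let the problem carry one extra requirement. For $X\subseteq V(G)$, a
\emph{solution for $(G,X,k)$} is an odd multiway cut of size at most $k$ that is
also a $T\to X$ separator. The original problem is the case $X=\emptyset$. If
$\lambda_G(X)=0$, the extra requirement is vacuous, and Lemma~\ref{lem:three}
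supplies a new one. If $\lambda_G(X)>0$, Lemma~\ref{lem:edge} makes progress on
the current one.

\subsection{Finding a node to separate}

\begin{lemma}\label{lem:three}
Let $G$ be a DAG. In time $O(n+m)$ one can either conclude that $G$ has no odd
$T$-path, or find nodes $a,b,v$, not necessarily distinct, such that
\begin{enumerate}
\item[(i)] $G$ has a $T\to a$ path, a $T\to b$ path and a $v\to T$ path, and
\item[(ii)] every odd multiway cut is a $T\to a$ separator, a $T\to b$ separator
or a $v\to T$ separator.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a node $z$ \emph{mixed} if $G$ has an odd $T\to z$ path, an even $T\to z$
path, and a $z\to T$ path. The last node of an odd $T$-path is mixed, since
paths of length zero are allowed. So if no node is mixed, there is no odd
$T$-path.

Otherwise let $v$ be the first mixed node in a topological order. An in-neighbor
of $v$ has a path to $T$ and is not mixed, so all paths from $T$ to it have the
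same parity. Let $a$ be the predecessor of $v$ on an odd $T\to v$ path. Then
\emph{every} $T\to a$ path is even. If $v\notin T$, let $b$ be the predecessor
of $v$ on an even $T\to v$ path. Then \emph{every} $T\to b$ path is odd. If
$v\in T$, let $b=a$. In both cases (i) holds.

Suppose an odd multiway cut $M$ violates (ii). Then $G\setminus M$ contains a
$T\to a$ path $P_a$, a $T\to b$ path $P_b$ and a $v\to T$ path $P_v$, and hence
also the edges $av$ and $bv$. If $v\in T$, then $P_a+av$ is an odd $T$-path. If
$v\notin T$, then $P_a+av+P_v$ and $P_b+bv+P_v$ are $T$-paths of different
parities. Either way $M$ misses an odd $T$-path, a contradiction.

One pass in topological order computes, for all $z$, which parities occur among
the $T\to z$ paths. One backward search finds the nodes that reach $T$. From
these data we read off $v$, $a$ and $b$.
\end{proof}

\subsection{Branching on a minimum separator}

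\begin{lemma}\label{lem:edge}
Suppose $0<\lambda_G(X)\le k$. In time $O(k(n+m))$ one can find a node $u$ and
an unprotected node $w$ such that
\begin{enumerate}
\item[(i)] $\lambda_G(X\cup u)>\lambda_G(X)$, and
\item[(ii)] if $(G,X,k)$ has a solution, then it has one that contains $w$ or is
a $T\to u$ separator.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ from Proposition~\ref{prop:flow} and let $A=\Reach(C)$. The set $A$
contains $T$ and is disjoint from $X$. Since $G$ has a $T\to X$ path, some edge
$uw$ has $u\in A$ and $w\notin A$. The node $w$ lies in $N(A)\subseteq C$, so it
is unprotected. By the choice of $C$, the node $u$ remains reachable from $T$
after the deletion of any minimum $T\to X$ separator. This proves (i).

For (ii), let $M$ be a solution and let $B=\Reach(M)$. If $u\notin B$, then $M$
is a $T\to u$ separator and we are done. Otherwise $u\in A\cap B$, so the set
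$M'=N(A\cap B)$ contains $w$. We check that $M'$ is a solution.

Both $A\cap B$ and $A\cup B$ contain $T$ and are disjoint from $X$. By
\eqref{eq:incl}, the sets $M'$ and $N(A\cup B)$ lie in $C\cup M$ and thus have
no protected nodes. Hence both are $T\to X$ separators. In particular
$|N(A\cup B)|\ge|C|\ge|N(A)|$, and \eqref{eq:submod} gives
$|M'|\le|N(B)|\le|M|\le k$. Finally, a $T$-path that avoids $M'$ stays in
$A\cap B$. It therefore avoids $M$, and so it is even.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg} combines the two lemmas. To \emph{try} a list of expressions
means to evaluate all of them and return the value of one whose recursive call
succeeds, or to fail if all the calls fail.

\begin{algorithm}[ht]
\caption{$\OddCut(G,X,k)$}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A DAG $G$, a set $X\subseteq V(G)$ and an integer $k\ge0$.
\Statex \textbf{Output:} A solution for $(G,X,k)$, or failure if there is none.
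\If{$\lambda_G(X)>k$}
  \State \textbf{fail}\label{l:fail}
\ElsIf{$\lambda_G(X)>0$}
  \State find $u,w$ by Lemma~\ref{lem:edge}
  \State \textbf{try} $\{w\}\cup\OddCut(G\setminus w,\,X\setminus w,\,k-1)$,
         \ $\OddCut(G,\,X\cup u,\,k)$\label{l:two}
\ElsIf{$G$ has no odd $T$-path}
  \State \Return $\emptyset$\label{l:done}
\Else
  \State find $a,b,v$ by Lemma~\ref{lem:three}
  \State \textbf{try} $\OddCut(G,\{a\},k)$, \ $\OddCut(G,\{b\},k)$,
         \ $\OddCut(\Grev,\{v\},k)$\label{l:three}
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For a DAG $G$, the call $\OddCut(G,\emptyset,k)$ takes time
$O(4.5^k(k+1)(n+m))$. It returns an odd multiway cut of size at most $k$ if one
exists, and fails otherwise.
\end{theorem}

\begin{proof}
Apart from its recursive calls, each call takes time $O((k+1)(n+m))$, by
Proposition~\ref{prop:flow} and the two lemmas. (There is an odd $T$-path
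exactly when some terminal is mixed, so that test takes linear time.) The
theorem now follows from the next two claims.
\end{proof}

\begin{claim}\label{cl:size}
The recursion tree of $\OddCut(G,\emptyset,k)$ has at most $6\cdot4.5^k$ calls.
\end{claim}

\begin{proof}
Give a call with arguments $(G,X,k)$ the weight
\[
  (9/2)^k\,3^{-\ell},\qquad\text{where }\ell=\min\{\lambda_G(X),\,k+1\}.
\]
The budget $k$ is decreased only when it is positive, so every call has $k\ge0$
and weight at least $1/3$. Consider a call of weight $W$ that has children. It
has $\ell=\lambda_G(X)\le k$.

In the first child in line~\ref{l:two}, $k$ falls by one. Also $\ell$ falls by
at most one, since adding $w$ to a $T\to X\setminus w$ separator of
$G\setminus w$ gives a $T\to X$ separator of $G$. This child has weight at most
$\frac29\cdot3W=\frac23W$. In the second child $\ell$ rises, by
Lemma~\ref{lem:edge}(i), so its weight is at most $\frac13W$. In
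line~\ref{l:three} we have $\ell=0$, while each of the three children has
$\ell\ge1$ by Lemma~\ref{lem:three}(i). So each has weight at most $\frac13W$.

Every child thus has weight at most $\frac23W$, which shows that the tree is
finite. Moreover, the weights of the children sum to at most $W$. The root has
weight $4.5^k$, so there are at most $3\cdot4.5^k$ leaves. Every other call has
at least two children, and the claim follows.
\end{proof}

\begin{claim}\label{cl:correct}
Each call $\OddCut(G,X,k)$ in this tree returns a solution for $(G,X,k)$ if one
exists, and fails otherwise.
\end{claim}

\begin{proof}
We use induction from the leaves. Lines~\ref{l:fail} and~\ref{l:done} are
correct by the definition of a solution.

Consider line~\ref{l:two}. The solutions for $(G,X,k)$ that contain $w$ are
exactly the solutions for $(G\setminus w,X\setminus w,k-1)$ with $w$ added.
Those that are $T\to u$ separators are exactly the solutions for
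$(G,X\cup u,k)$. By Lemma~\ref{lem:edge}(ii), if there is a solution, then there
is one of these two kinds.

In line~\ref{l:three} there is no $T\to X$ path, so the solutions for $(G,X,k)$
are just the odd multiway cuts of size at most $k$. Hence a solution for any
child is a solution for $(G,X,k)$. Conversely, by Lemma~\ref{lem:three}(ii),
every solution for $(G,X,k)$ is a solution for some child, because a $v\to T$
separator in $G$ is a $T\to v$ separator in $\Grev$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} it suffices to treat \nodecut. An odd multiway cut
exists exactly when $G[V^\infty]$ has no odd $T$-path, which we test in linear
time. If one exists, we run $\OddCut(G,\emptyset,j)$ for $j=0,1,2,\dots$ until a
run succeeds. By Theorem~\ref{thm:alg} this happens when $j$ equals the optimum
$k$, and the running times sum to $O(4.5^k(k+1)(n+m))$.
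\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that an optimal odd multiway cut in a DAG can be assembled from
ordinary separators, with parity used only to select their targets. The
reduction from \textsc{Vertex Cover} in~\cite[Section~3.1]{CMM} preserves the
solution size. So the Exponential-Time Hypothesis excludes a running time of
$2^{o(k)}n^{O(1)}$ (see~\cite[Chapter~14]{Book}), and the single-exponential
dependence in Theorem~\ref{thm:main} is then best possible. We have no reason to
think that the base $4.5$ is optimal.

A second question concerns digraphs with cycles, where one may ask to meet all
odd \emph{walks} between terminals. The proof of Lemma~\ref{lem:edge} applies
there unchanged, but the proof of Lemma~\ref{lem:three} does not, since every
mixed node may have a mixed in-neighbor. Does that problem also have a
single-exponential algorithm?

\appendix
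\section{Reducing \texorpdfstring{\edgecut}{OddMultiwayEdgeCut} to
\texorpdfstring{\nodecut}{OddMultiwayNodeCut}}\label{app}

An instance of \edgecut may include protected edges, which cannot be deleted.
We use the usual subdivision argument, which also appears in the appendix
of~\cite{CMM}.

\begin{lemma}\label{lem:reduction}
An instance of \edgecut in a DAG can be transformed in time $O(n+m)$ into an
instance of \nodecut in a DAG, with a size-preserving bijection between their
feasible solutions.
\end{lemma}

\begin{proof}
Replace each unprotected edge $e=yz$ by a path $y\to x_e\to x'_e\to z$ through
two new nodes. Keep the terminals, and protect every node other than the nodes
$x_e$. The result is a DAG with at most $n+2m$ nodes and $3m$ edges. Its
$T$-paths correspond bijectively to those of the original graph, with the same
parities, and a path uses an unprotected edge $e$ exactly when its image visits
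$x_e$. So a set $F$ of unprotected edges meets all odd $T$-paths exactly when
$\{x_e:e\in F\}$ is an odd multiway cut in the new graph.
\end{proof}

\end{document}
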